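# Global synchronization of a power grid in the Kuramoto-like model with local connections

Claude

*Autonomous unpublished manuscript*

**Abstract:**

We determine how strong the lines of a Kuramoto-like power grid must be for it to synchronize after an arbitrary disturbance. On every connected network, for almost every choice of relative line capacities, the required coupling has exact order $P+P^2/\alpha^2$, where $P$ is the load and $\alpha$ the damping. A synchronous state exists already at order $P$, and every network is hysteretic at weak damping. We prove that the exact two-machine condition of Tricomi is necessary on every cut. For radial grids we give an explicit sufficient condition and show that it is optimal up to an absolute factor. With identical generators and consumers, the required coupling can exceed the static one by a factor of order $\sqrt N$ on a tree of $N$ nodes, at any damping. On a square it is infinite.

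## 1. Introduction

Oscillators with different natural frequencies can reach a common frequency if they interact strongly enough. The standard description is the Kuramoto model [1],

$$\dot\theta_i=\omega_i+\frac KN\sum_{j=1}^N\sin(\theta_j-\theta_i).\tag{1}$$

Filatrella, Nielsen and Pedersen [2] showed that the power balance of a grid leads to a variant of Eq. (1) with inertia, local connections and two kinds of oscillators: generators and consumers. For all-to-all coupling they expected synchronization at large $K$, and hysteresis as in Ref. [3]. They simulated faults on small networks and left the theory for local connections open.

Much is now known about the existence of a synchronous state [4,5], and parts of its basin of attraction can be certified [6–9]. A severe fault, however, can leave the grid anywhere in phase space. It may then settle on a *running* solution, in which some phase differences grow forever. The coupling that excludes this is known for two machines [10,11]. For larger networks there are sufficient conditions [12,13], but to our knowledge no matching necessary ones.

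The purpose of this paper is to bound that coupling from both sides. We find its order of magnitude on generic networks and prove the expected hysteresis on all networks. We also obtain explicit conditions that are valid at any network size.

Section 2 defines the model and the thresholds and recalls the closest earlier results. Section 3 derives seven results, each stated at the end of its derivation. The last section discusses their meaning and limits.

## 2. The model.

We consider $N\ge2$ machines on a connected graph:

$$m_i(\ddot\theta_i+\alpha\dot\theta_i)=P_i+\sum_jK_{ij}\sin(\theta_j-\theta_i).\tag{2}$$

Here $m_i,\alpha>0$. A line $e=ij$ has capacity $K_e=K_{ij}=K_{ji}>0$ and phase difference $\delta_e=\theta_i-\theta_j$. The model of Ref. [2] has $m_i=1$, and its simplest bimodal case is $P_i=\pm P$.

After subtracting the motion of the centre of inertia, we may assume that $\sum P_i=0$ and that $\theta$ lies in $X=\{\sum m_i\theta_i=0\}$. Norms, gradients and Hessians on $X$ refer to the scalar product $u\cdot v=\sum m_iu_iv_i$. Then

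$$\ddot\theta+\alpha(\dot\theta-c)=-\nabla U,\qquad c_i=\frac{P_i}{\alpha m_i},\qquad U=-\sum_eK_e\cos\delta_e.\tag{3}$$

We identify points whose phase differences agree modulo $2\pi$, so that configurations form a torus. The velocity $v=\dot\theta$ is bounded in forward time, because $|v-c|$ decreases whenever it exceeds $\max|\nabla U|/\alpha$. Differentiating $|v|^2/2+U$ therefore gives the power balance

$$\alpha\int_0^t|v|^2=\int_0^t\sum_iP_iv_i+O(1),\qquad t\to\infty.\tag{4}$$

Let $\omega_-^2$ and $\omega_+^2$ be the extreme eigenvalues of $\nabla^2U(0)$ on $X$. Thus $\omega_-$ and $\omega_+$ are the lowest and highest mode frequencies of the unloaded grid, and $\nabla^2U\le\omega_+^2$ everywhere.

For a nonempty proper set $S$ of nodes, define

$$P_S=\sum_{i\in S}P_i,\qquad K_S=\sum_{i\in S,\,j\notin S}K_{ij},\qquad \frac1{\mu_S}=\frac1{\sum_{i\in S}m_i}+\frac1{\sum_{i\notin S}m_i}.$$

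Let $E$ be the orthogonal projection of the indicator of $S$ onto $X$. Then $|E|^2=\mu_S$ and $c\cdot E=P_S/\alpha$, and $\theta+2\pi E$ is the same configuration as $\theta$. If both sides of the cut were rigid and internally in phase, their relative phase would obey

$$\mu_S(\ddot x+\alpha\dot x)=P_S-K_S\sin x.\tag{5}$$

We use the classical theory of the pendulum $\ddot x+\beta\dot x+\sin x=\ell$ [10]. There is a nondecreasing function $\gamma(\beta)\in(0,1]$, the Tricomi curve, such that all solutions converge when $0\le\ell<\gamma(\beta)$. When $\ell>\gamma(\beta)$, there is a solution with $\dot x>0$ and $x(t+T)=x(t)+2\pi$ for some $T>0$. Moreover $\gamma(\beta)\sim4\beta/\pi$ as $\beta\to0$.

We say that a solution of Eq. (3) *synchronizes* if it converges to an equilibrium. Write $K_e=Ka_e$ and $P_i=Pp_i$ with $K,P>0$, keeping $m$, $a$ and $p\ne0$ fixed. Three thresholds are of interest, each the least value with the stated property:

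- for all $K>K_{\rm st}$, an exponentially stable equilibrium exists;
- for all $K>K_{\rm ae}$, almost every solution synchronizes;
- for all $K>K_{\rm gl}$, every solution synchronizes.

Clearly $K_{\rm ae}\le K_{\rm gl}$. There is no equilibrium if $K_S<|P_S|$ for some $S$, so all three thresholds are at least a positive constant times $P$. The implicit function theorem at $\theta=0$ shows that $K_{\rm st}$ is also at most a constant times $P$.

The closest results on $K_{\rm gl}$ are sufficient conditions. These are the frequency criteria of Leonov and co-workers for pendulum-like systems [12], and the conditions of Schiffer, Efimov and Ortega for radial networks [13]. Stable running states have been analyzed for globally coupled clusters [14], through averaging approximations on complex networks [15], and by continuation from zero coupling [16]. A lower bound on $K_{\rm ae}$ of the right order requires them at $K\gg P$, with estimates uniform in the damping.

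## 3. Analytical results

**a) A necessary condition on every cut.** Eq. (5) is normally only an approximation, since the two sides of a cut are not rigid. We show that a running solution of Eq. (5) nevertheless forces one in the network. Fix $S$ with $P_S>0$, and suppose that Eq. (5) lies above the Tricomi curve.

Eq. (3) is the Euler–Lagrange equation of the action

$$\int e^{\alpha t}\mathcal L[\theta]\,dt,\qquad \mathcal L[\theta]=\tfrac12|\dot\theta-c|^2-U(\theta).$$

We borrow the idea of minimizing it from dissipative Aubry–Mather theory [17]. On $[-R,R]$, with both ends free, a minimizer exists by the direct method. It solves Eq. (3) with $\dot\theta(-R)=c$, so $|\dot\theta-c|\le\max|\nabla U|/\alpha$ throughout.

As $R\to\infty$, a subsequence converges on the torus to a solution defined for all times, with the same bound. The closure $\mathcal A$ of its orbit in phase space is compact and invariant.

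Let $\xi$ be smooth on $[-T,0]$, with $\xi(-T)=-2\pi$ and $\xi(0)=0$. Every solution in $\mathcal A$ satisfies

$$\int_{-T}^0e^{\alpha t}\big(\mathcal L[\theta+\xi E]-\mathcal L[\theta]\big)\,dt\ge0.\tag{6}$$

Indeed, extending $\xi$ by constants gives a competitor with unchanged Lagrangian outside $[-T,0]$. A time shift only multiplies the action by a positive constant. Hence Eq. (6) holds for all time shifts of the minimizers that are defined on $[-T,0]$, and it passes to limits.

Suppose that $\mathcal A$ contains an equilibrium $\theta^*$, and orient the lines of the cut away from $S$. Summing over these lines gives $\sum K_e\sin\delta_e^*=P_S$. Since $|\sum K_e\exp(i\delta_e^*)|\le K_S$, we have $P_S\le K_S$ and

$$\sum K_e\cos\delta_e^*\ge K_S\cos x_*,\qquad x_*=\pi-\arcsin(P_S/K_S).$$

It follows that

$$U(\theta^*+\xi E)-U(\theta^*)=P_S\sin\xi+(1-\cos\xi)\sum K_e\cos\delta_e^*\ge u(\xi),$$

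where $u(\xi)=K_S[\cos x_*-\cos(x_*+\xi)]$.

Now let $x_*+\xi$ be one period of the running solution of Eq. (5). That equation gives

$$e^{\alpha t}\Big[\frac{\mu_S}2\dot\xi^2-\frac{P_S}\alpha\dot\xi-u\Big]=-\frac1\alpha\frac d{dt}\Big[e^{\alpha t}\Big(\frac{\mu_S}2\dot\xi^2+u\Big)\Big].$$

The left side is an upper bound for the integrand of Eq. (6) at $\theta=\theta^*$. Its integral is $-\mu_S\dot\xi(0)^2(1-e^{-\alpha T})/2\alpha<0$, a contradiction.

Thus $\mathcal A$ contains no equilibrium. By compactness, $\int_0^1|v|^2$ has a positive minimum on $\mathcal A$, and Eq. (4) gives the following.

**Result 1.** *On any network, if some cut satisfies*

$$|P_S|>K_S\,\gamma\Big(\alpha\sqrt{\mu_S/K_S}\Big),\tag{7}$$

*then there is a solution along which $\sum P_i\theta_i$ grows at least linearly. In particular, not every solution synchronizes.*

The right side of Eq. (7) cannot be lowered, since it is exact for two machines. As an example, take $m_i=a_e=1$ and $P_i=\pm P$, with $n_{GC}$ lines joining a generator to a consumer. Choosing $S$ to be the set of generators gives

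$$\liminf_{\alpha\to0}\frac{\alpha^2K_{\rm gl}}{P^2}\ge\frac{\pi^2}{16}\frac N{n_{GC}}.\tag{8}$$

**b) Hysteresis.** The solutions just found need not be stable. To construct stable ones we study

$$b\,q''+d\,(q'-\hat c)=-\eta\nabla W(q),\qquad b,d>0,\quad b+d=1.\tag{9}$$

Primes denote $d/d\tau$. We assume that $W$ is smooth, $W(q+2\pi E)=W(q)$ and $\hat c\cdot E=|E|^2$.

Given $\omega\in[1/2,2]$ and $\bar q\perp E$, put $q=\omega\tau E+\bar q+z$, where $z$ has period $2\pi/\omega$ and zero mean. Angle brackets denote the mean over a period.

If $F$ has zero mean, so does the periodic solution of $bu'+du=F$, and $\max|u|\le\max|F|/d$. Hence $\max|u'|\le2\max|F|/b$ and $\max|u|\le8\pi\max|F|/b$. One of $b,d$ is at least $1/2$, so

$$\max|u|\le16\pi\max|F|.\tag{10}$$

For small $\eta$, the contraction principle on $\max|z|\le1$ therefore gives a unique solution of

$$bz''+dz'=-\eta\big(\nabla W-\langle\nabla W\rangle\big).$$

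It depends continuously on $(\omega,\bar q)$ and satisfies $|z|+|z'|=O(\eta)$. The constants depend only on bounds for $\nabla W$ and $\nabla^2W$ within unit distance of $\bar q+\mathbb RE$. In particular they do not depend on $b$ or $d$.

Eq. (9) now holds up to the constant residual $d(\omega E-\hat c)+\eta\langle\nabla W\rangle$. We find its component along $E$ by multiplying the equation by $q'$ and averaging. The residual vanishes exactly when

$$\omega=1-\frac{\langle|z'|^2\rangle}{\omega|E|^2},\qquad \Pi\langle\nabla W\rangle=\frac d\eta\,\Pi\hat c,\tag{11}$$

where $\Pi$ is the projection onto $E^\perp$.

To apply this to the grid, take a spanning tree. Since $p\ne0$, removing a suitable edge leaves a part $S$ with $P_S>0$. Both $S$ and its complement are connected. With $\omega_0=P_S/(\alpha\mu_S)$ and $\tau=\omega_0t$, Eq. (3) becomes Eq. (9), where

$$W=\frac UK,\qquad \hat c=\frac c{\omega_0},\qquad d=\frac\alpha{\omega_0+\alpha},\qquad \eta=\frac K{\omega_0(\omega_0+\alpha)}.$$

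Neither $W$ nor $\hat c$ depends on $K$, $P$ or $\alpha$. In the range

$$C_1P\le K\le C_2P^2/\alpha^2,\tag{12}$$

both $\eta\le K/\omega_0^2$ and $d/\eta=P_S/(\mu_SK)$ are as small as we wish, provided $C_1$ is large and $C_2$ is small.

Averaging $W$ along $E$ deletes the lines of the cut. Since both sides are connected, the average has a minimum at $0$ whose Hessian $A$ is positive definite on $E^\perp$. Eqs. (11) thus take the form

$$\omega=1+O(\eta^2),\qquad \bar q=A^{-1}O\big(|\bar q|^2+\eta+d/\eta\big).$$

Fix a small $\rho$, and then choose $C_1$ and $C_2$. Brouwer's theorem on $[1/2,2]\times\{|\bar q|\le\rho\}$ gives a solution. It is a running periodic orbit of frequency $\Omega=\omega\omega_0$ and period $T=2\pi/\Omega$.

Perturbations of this orbit obey $\ddot\xi+\alpha\dot\xi+H(t)\xi=0$, with $H=\nabla^2U$. For a suitable choice of the same constants,

$$H(t)<\Omega^2/4,\qquad \langle H\rangle>\alpha^2/4\ \text{ as a form on }E^\perp.\tag{13}$$

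The first inequality holds because $K/\omega_0^2$ is small. For the second, $\langle H\rangle=K(A+O(\rho+\eta))$ on $E^\perp$, and Eq. (12) implies $K/\alpha^2\ge C_1^2/C_2$.

We locate the Floquet multipliers by a count in the spirit of Krein's theory [18]. For real $\nu$ and $T$-periodic $\zeta$, the function $\xi=e^{(i\nu-\alpha/2)t}\zeta$ is a solution exactly when $\zeta$ lies in the kernel of

$$-(\partial_t+i\nu)^2+\alpha^2/4-H(t).$$

This operator is self-adjoint, and its ordered eigenvalues are continuous in $\nu$. By Eq. (13) it is positive at $\nu=\Omega/2$. At $\nu=0$ its form is negative on the constants in $E^\perp$, so it has at least $N-2$ negative eigenvalues. Each of them vanishes somewhere in $(0,\Omega/2)$.

Counting multiplicities and complex conjugates, we obtain $2N-4$ nonreal multipliers of modulus $e^{-\alpha T/2}$. Time translation supplies the multiplier $1$. The product of all $2N-2$ multipliers is $e^{-(N-1)\alpha T}$, so the last one is $e^{-\alpha T}$.

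**Result 2.** *For every connected network and every $p\ne0$ there are $C_1,C_2>0$, independent of $P$ and $\alpha$, with the following property. Throughout the range (12), an exponentially stable running orbit coexists with an exponentially stable equilibrium.*

**c) The order of the threshold.** We now bound $K_{\rm gl}$ from above. Assume that the unloaded network has finitely many equilibria, that is, that $W=U/K$ has finitely many critical points.

This holds for almost every $a$; see Ref. [19] for related statements. To prove it, fix a set $Z$ of lines. Let $\Sigma_Z$ be the set of configurations in which $\sin\delta_e=0$ exactly for $e\in Z$. It is open in a finite union of subtori, and on it

$$dW=\sum_{e\notin Z}a_e\sin\delta_e\,d\delta_e.$$

By connectedness, these $d\delta_e$ span the cotangent space of $\Sigma_Z$, so the derivative with respect to $a$ is onto. By the parametric Sard theorem, for almost every $a$ the restriction of $W$ to each $\Sigma_Z$ has only nondegenerate critical points. The critical set of $W$ is then countable. It is also real algebraic, and hence finite.

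Surround the critical points by small disjoint balls. Put $\hat p_i=p_i/m_i$, and choose a smooth function $\chi$ on the torus with $\nabla\chi=\hat p$ in these balls. Write Eq. (3) as

$$\dot v+\alpha v=-G,\qquad G=K\nabla W-P\hat p.$$

If $K/P$ is large enough, $|G|$ is at least a positive constant times $K$ outside the balls. Thus $|\hat p-\nabla\chi|\le B|G|/K$ everywhere, with $B$ independent of $K$, $P$ and $\alpha$.

Let $\|\cdot\|$ be the norm of $L^2(0,t)$. Since $\int\nabla\chi\cdot v$ is bounded, Eq. (4) gives

$$\alpha\|v\|^2\le\frac{BP}K\|G\|\,\|v\|+O(1).$$

Integrating $\|G\|^2=-\int G\cdot(\dot v+\alpha v)$ by parts gives

$$\|G\|^2=\int_0^tv\cdot\nabla^2U\,v+\alpha^2\|v\|^2+O(1)\le(\omega_+^2+\alpha^2)\|v\|^2+O(1).\tag{14}$$

So $\|v\|$ can be unbounded only if $\alpha K\le BP\sqrt{\omega_+^2+\alpha^2}$. Since $\omega_+^2$ is proportional to $K$, this fails once $K$ exceeds a constant times $P+P^2/\alpha^2$.

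In that case $v$ and $G$ are square integrable and have bounded derivatives, so both tend to zero. The solution eventually stays in one ball and is therefore bounded in $X$. For real analytic $\Phi$, every solution of $\ddot\theta+\alpha\dot\theta+\nabla\Phi=0$ with bounded position and velocity converges to an equilibrium [20]. Hence our solution synchronizes.

For the lower bound, Result 2 gives $K_{\rm ae}\ge C_2P^2/\alpha^2$ whenever the range (12) is nonempty. Otherwise $P^2/\alpha^2<C_1P/C_2$. In both cases we combine this with the static lower bound of Section 2.

**Result 3.** *Suppose that the unloaded network has finitely many equilibria. This holds on every tree, and for almost every $a$ on every connected graph. Then there is $C$, depending only on the graph, $m$, $a$ and $p$, such that for all $P,\alpha>0$*

$$\frac1C\Big(P+\frac{P^2}{\alpha^2}\Big)\le K_{\rm ae}\le K_{\rm gl}\le C\Big(P+\frac{P^2}{\alpha^2}\Big).\tag{15}$$

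**d) Radial grids.** On a tree the upper bound can be made explicit. Each line $e$ is a cut. Orient it away from a side $S_e$ with $P_{S_e}\ge0$, and define its loading by $\ell_e=P_{S_e}/K_e$. Let $\ell=\max_e\ell_e$, and put

$$u_e=\sqrt{K_e}\,\dot\delta_e,\qquad w_e=\frac1{\sqrt{K_e}}\sum_{i\in S_e}m_iv_i,\qquad g_e=\sqrt{K_e}\,(\sin\delta_e-\ell_e).$$

The map $D:v\mapsto u$ is invertible, with $D^*D=\nabla^2U(0)$ and $v=D^*w$. Hence $|u|\le\omega_+|v|$ and $|w|\le|v|/\omega_-$.

Summing Eq. (2) over $S_e$ gives $\dot w+\alpha w=-g$. As in Eq. (14),

$$\|g\|^2=\int_0^t\sum_ew_eu_e\cos\delta_e+\alpha^2\|w\|^2+O(1)\le\frac{\omega_-\omega_++\alpha^2}{\omega_-^2}\|v\|^2+O(1).$$

Next we use the device of Bakaev and Guzh, on which the criteria of Ref. [12] are built. Let $s_e$ be the mean of $|\sin\delta-\ell_e|$ over $\delta$. It is even and convex in $\ell_e$, so $s_e\ge2/\pi$. The function $1-|\sin\delta-\ell_e|/s_e$ has a bounded primitive. Since $\sum P_iv_i=\sum K_e\ell_e\dot\delta_e$, Eq. (4) becomes

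$$\alpha\|v\|^2=\sum_e\frac{\ell_e}{s_e}\int_0^t|g_e|u_e+O(1)\le\frac\pi2\,\ell\,\omega_+\|g\|\,\|v\|+O(1).$$

Thus $\|v\|$ and $\|g\|$ stay bounded if $\ell<2\ell_*/\pi$, where

$$\ell_*=\frac{\omega_-}{\omega_+}\,\frac\alpha{\sqrt{\alpha^2+\omega_-\omega_+}}.\tag{16}$$

Then $v\to0$ and $\sin\delta_e\to\ell_e<1$, so every $\delta_e$ converges.

There are $2^{N-1}$ equilibria, with nondegenerate Hessians $D^*\mathrm{diag}(\cos\delta_e)D$. Only the operating point, where all the cosines are positive, is stable. The others are hyperbolic saddles, whose stable manifolds have measure zero.

**Result 4.** *On any tree with $\ell<2\ell_*/\pi$, every solution synchronizes, and almost every solution converges to the operating point.*

**e) Optimality for radial grids.** The factor $\omega_-/\omega_+$ in Eq. (16) can be very small, and one may suspect that it is an artifact of the estimates. Three machines show that it is not.

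Connect a generator $0$, of unit inertia and power $2\ell K$, to two consumers, each of inertia $M$ and power $-\ell K$. Both lines have capacity $K$. Then $\omega_-^2=K/M$ and $\omega_+^2=2K+K/M$, so every pair $\omega_-<\omega_+$ occurs. Assume $r=\omega_-/\omega_+\le1/2$, and set

$$x=\theta_0-\frac{\theta_1+\theta_2}2,\qquad \frac{\theta_1-\theta_2}2=\frac\pi2+ry.$$

At $y=0$ the consumers are in antiphase, and their torques on the generator cancel. This resembles the self-balancing of mechanical rotors [21]. The exact equations are

$$\ddot x+\alpha\dot x=\omega_+^2\ell+\omega_-\omega_+\sin x\,\frac{\sin ry}r,\qquad \ddot y+\alpha\dot y=-\omega_-\omega_+\cos x\cos ry.\tag{17}$$

With $\omega_0=\omega_+^2\ell/\alpha$ and $\tau=\omega_0t$, this is Eq. (9) in the Euclidean plane, with

$$W=\cos x\,\frac{\sin ry}r,\qquad E=\hat c=(1,0),\qquad \eta=\frac{\omega_-\omega_+}{\omega_0(\omega_0+\alpha)}.$$

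If $\ell\ge C_0\ell_*$ with $C_0\ge1$, then

$$\frac1\eta\ge C_0\Big[\frac{\omega_-\omega_+}{\alpha^2+\omega_-\omega_+}+\frac\alpha{\sqrt{\alpha^2+\omega_-\omega_+}}\Big]\ge C_0.$$

It therefore suffices to find a stable running orbit for all $\eta\le\eta_0$, with $\eta_0$ an absolute constant. The following estimates are uniform in $b$, $d$ and $r\in[0,1/2]$. At $r=0$ we read $W=y\cos x$.

Take $\bar q=0$ in part b). By uniqueness and the symmetry $W(x+\pi,-y)=W(x,y)$, half a period changes $(x,y)$ into $(x+\pi,-y)$. Hence $\langle\partial_yW\rangle=0$, which is the second of Eqs. (11). The first has a solution $\omega=1+O(\eta^2)$ by the intermediate value theorem. This gives a running orbit, of period $T=2\pi/\omega$ in the time $\tau$.

To test its stability, write $q'=s(\cos\varphi,\sin\varphi)$. Then $s=1+O(\eta)$, $\varphi=O(\eta)$ and, by symmetry, $\langle\varphi\rangle=0$. Applying Eq. (10) to the derivative of Eq. (9) gives $q''=O(\eta)$, so $\varphi'=O(\eta)$.

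Let $\xi$ solve the linearized equation, with components $\sigma$ and $\psi$ tangent and normal to the orbit. Denote the second derivatives of $W$ in these directions by $W_{TT}$, $W_{TN}$ and $W_{NN}$. The quantity

$$I=\xi'\cdot q'-\xi\cdot q''=s\sigma'-s'\sigma-2s\varphi'\psi$$

satisfies $bI'+dI=0$, which accounts for the multiplier $e^{-dT/b}$. The normal component of the linearized equation is

$$b\big(\psi''+2\varphi'\sigma'+\varphi''\sigma-\varphi'^2\psi\big)+d(\psi'+\varphi'\sigma)+\eta(W_{NN}\psi+W_{TN}\sigma)=0.$$

On the subspace $I=0$ we eliminate $\sigma'$. The coefficient of $\sigma$ then vanishes, because $(\sigma,\psi)=(s,0)$ is a solution. The two remaining nontrivial multipliers are therefore those of the Hill equation

$$b\psi''+d\psi'+Q\psi=0,\qquad Q=\eta W_{NN}+3b\varphi'^2=O(\eta).\tag{18}$$

The mean of $Q$ can be computed exactly. The tangential equation for $\xi=q'$ is $b(s''-s\varphi'^2)+ds'+\eta W_{TT}s=0$. Dividing by $s$ and averaging gives

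$$-\eta\langle W_{TT}\rangle=b\big\langle(s'/s)^2-\varphi'^2\big\rangle.$$

Multiplying the $y$ equation by $\tan(ry)/r$ and averaging gives $\eta\langle W\rangle=b\langle y'^2\sec^2ry\rangle$. Finally, $W_{TT}+W_{NN}=-(1+r^2)W$. Together these identities yield

$$\langle Q\rangle=b\,\big\langle(s'/s)^2+2\varphi'^2-(1+r^2)\,y'^2\sec^2ry\big\rangle.\tag{19}$$

Now $|y'|\le s|\varphi|$, and Wirtinger's inequality gives $\langle\varphi'^2\rangle\ge\omega^2\langle\varphi^2\rangle$. Also $\varphi\not\equiv0$, by the $y$ equation. Hence, for small $\eta$,

$$\langle Q\rangle\ge b\big(\tfrac34-O(\eta)\big)\langle\varphi^2\rangle>0.$$

The multipliers of Eq. (18) have product less than one. So a multiplier $\lambda$ with $|\lambda|\ge1$ would be real, with a real solution satisfying $\psi(\tau+T)=\lambda\psi(\tau)$. There are two cases:

1) $\psi$ has no zero. Then $\lambda\ge1$, and dividing Eq. (18) by $\psi$ gives $b\langle(\psi'/\psi)^2\rangle+(d/T)\ln\lambda+\langle Q\rangle=0$. This is impossible.

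2) $\psi$ has consecutive zeros at most $T$ apart. Normalize it to be positive between them, with maximum $1$. Integrating Eq. (18) forward from the maximum gives $|\psi'|\le\max|Q|\min(1/d,T/b)=O(\eta)$ up to the next zero. For small $\eta$, that zero cannot be reached within time $T$.

**Result 5.** *There is an absolute constant $C_0$ with the following property. For all $\alpha>0$, $\omega_+\ge2\omega_->0$ and $\ell\ge C_0\ell_*$, some radial grid with these data has an exponentially stable running orbit.*

The remaining range $\omega_+<2\omega_-$ is covered by Result 1. Indeed, $K_e/\mu_{S_e}$ is the Rayleigh quotient of $E$ for $\nabla^2U(0)$, so it is at least $\omega_-^2$. Global synchronization of a tree therefore requires $\ell\le\gamma(\alpha/\omega_-)$, which in this range is at most an absolute multiple of $\ell_*$.

Thus, in every regime, no criterion in terms of $\ell$, $\alpha$ and $\omega_\pm$ can improve Result 4 by more than an absolute factor.

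**f) Identical generators and consumers.** The heavy machines in part e) can be replaced by groups of ordinary ones. Let $m_i=a_e=1$ and $P_i=\pm P$. Join a generator $0$ to the hubs of two stars. The first star has an even number $n_1=n$ of nodes and net power zero. The second has $n_2=n+1$ nodes and net power $-P$. The largest static line flow is $P$, so $K_{\rm st}=P$.

Fix $\alpha$ and $P$, and let $n\to\infty$ with

$$K=k\sqrt{n/2},\qquad k=\eta_0\,(P+P^2/\alpha^2).$$

In star $j$, write $\theta_i=\Theta_j+\delta_i^*+\zeta_i$ with $\sum\zeta_i=0$. Here $\delta_i^*=0$ at the hub. At a leaf, $\delta_i^*=\arcsin[(P_i-\bar P_j)/K]$, where $\bar P_j$ is the mean power of the star. If $h_j$ is the value of $\zeta$ at the hub, the power entering the star is $F_j=K\sin(\theta_0-\Theta_j-h_j)$. Thus

$$\ddot\theta_0+\alpha\dot\theta_0=P-F_1-F_2,\qquad \ddot\Theta_j+\alpha\dot\Theta_j=\bar P_j+F_j/n_j.$$

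Put $x=\theta_0-(\Theta_1+\Theta_2)/2$ and $(\Theta_1-\Theta_2)/2=\pi/2+y/\sqrt{2n}$. As long as $y$ is bounded and $Kh_j=o(1)$, we have

$$\ddot x+\alpha\dot x=P+ky\sin x+o(1),\qquad \ddot y+\alpha\dot y=-k\cos x+o(1).\tag{20}$$

The limit system is the case $r=0$, $\eta=\eta_0$ of part e). Its stable orbit has a compact neighbourhood $\mathcal N$ in which $\dot x>0$, and on whose boundary the vector field points strictly inward. Errors $o(1)$ preserve this property.

It remains to control each star while $(x,y,\dot x,\dot y)\in\mathcal N$. Dropping the index $j$, the internal potential and energy are

$$V=K\sum_{\rm leaves}\big[\cos\delta_i^*-\cos(\delta_i^*+\zeta_i-h)-(\zeta_i-h)\sin\delta_i^*\big],\qquad \mathcal E=\tfrac12|\dot\zeta|^2+V.$$

The vector $\ddot\zeta+\alpha\dot\zeta+\nabla V$ equals the force $F$ at the hub, projected onto vectors of zero sum. Where all $|\zeta_i-h|\le1/2$, convexity gives, for large $n$,

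$$\zeta\cdot\nabla V\ge V\ge\frac K4\sum_i(\zeta_i-h)^2\ge\frac K4\big(|\zeta|^2+nh^2\big).$$

If also $\mathcal E\le2$, then $|\zeta|$ and $K|h|$ are $O(n^{-1/4})$.

Let $F^0=K\sin(\theta_0-\Theta)$, so that $|F-F^0|\le K|h|$ and $\dot F^0=O(K)$. The function $\mathcal V=\mathcal E+\frac\alpha2\zeta\cdot\dot\zeta-F^0h$ equals $\mathcal E+o(1)$, and

$$\dot{\mathcal V}=-\frac\alpha2\big(|\dot\zeta|^2+\zeta\cdot\nabla V+\alpha\,\zeta\cdot\dot\zeta\big)+(F-F^0)\dot h+\Big(\frac\alpha2F-\dot F^0\Big)h\le-\frac\alpha2\mathcal E+o(1).$$

Start inside $\mathcal N$, with $|\zeta_i-h|<1/2$ and $\mathcal E<1/2$ in both stars. For large $n$, neither $\mathcal V=1$ nor the boundary of $\mathcal N$ can be reached first. Hence all these estimates hold forever, and $\dot x$ stays bounded away from zero on an open set of initial conditions.

**Result 6.** *There is an absolute $c_0>0$ with the following property. For any $\alpha,P>0$ and all sufficiently large $N\equiv2\pmod4$, some tree with $m_i=a_e=1$ and $P_i=\pm P$ has*

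$$K_{\rm st}=P,\qquad K_{\rm ae}\ge c_0\sqrt N\,(P+P^2/\alpha^2).\tag{21}$$

**g) The square.** Finally we ask whether the finiteness assumption in Result 3 can be dropped. Take a ring of four nodes with $m_j=a_e=1$ and $P_j=(-1)^jP$. Here $K_{\rm st}=P/2$. Up to a common shift,

$$\theta_j=(-1)^jPt/\alpha+j\pi/2$$

is an exact solution for every $K$, because all four lines carry the same flow around the ring. Its period is $T=\pi\alpha/P$, and its perturbations obey

$$\ddot\xi_j+\alpha\dot\xi_j=(-1)^jK\sin(2Pt/\alpha)\,(\xi_{j+1}-\xi_{j-1}).$$

The mode $\xi_j\propto(-1)^j$ has multipliers $1$ and $e^{-\alpha T}$. For the other two modes, put $(\xi_0-\xi_2)\pm(\xi_1-\xi_3)=e^{-\alpha t/2}\psi$. This gives the Mathieu equations

$$\ddot\psi-\big[\alpha^2/4\pm2K\sin(2Pt/\alpha)\big]\psi=0,\tag{22}$$

which differ only by a time shift.

The mean number of zeros of $\psi$ per period is continuous in $K$, and it is an integer whenever the multipliers are real [18]. By Sturm comparison on an interval where the bracket is large and negative, it tends to infinity with $K$. So it is noninteger on an unbounded open set of $K$. On that set the multipliers of Eq. (22) are nonreal and have modulus one. The corresponding multipliers of the orbit have modulus $e^{-\alpha T/2}$.

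**Result 7.** *For every $\alpha,P>0$, the square of alternating generators and consumers has an exponentially stable running orbit at arbitrarily large couplings. Thus $K_{\rm ae}=K_{\rm gl}=\infty$.*

## Conclusions

The two expectations stated in Ref. [2] for all-to-all coupling can now be decided for local connections. Hysteresis occurs on every network at weak damping. Strong coupling forces synchronization for almost every choice of relative capacities, at a threshold of order $P+P^2/\alpha^2$, but the square shows that exceptions exist. Above $K_{\rm gl}$, no temporary power pulse, whatever its height or duration, can desynchronize the grid permanently.

The bounds also bear on design. Eq. (8) penalizes layouts that separate generators from consumers. Results 5 and 6 show that a light machine between two heavy areas can run stably even when every line is very lightly loaded.

Some limits should be kept in mind. The constant in Eq. (15) depends on the network, as Eq. (21) shows it must, and we have not optimized the absolute constants. The running solutions of Result 1 may be unstable. On a meshed grid, the final synchronous state need not be the one occupied before the fault. Finally, the model assumes lossless lines, constant voltages, a common ratio of damping to inertia and no active control.
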